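\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}.}

\begin{document}

\title[Complementation of Probabilistic $\omega$-Automata]{Complementation of Probabilistic B\"uchi, Streett and Rabin Automata: a Coalescence Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Probabilistic B\"uchi automata} accept an infinite word if their run is accepting with positive probability. Baier, Bertrand and Gr\"o{\ss}er showed that they are closed under complement, by a Safra-like construction with $2^{O(n\log n)}$ states. For nondeterministic B\"uchi automata a blow-up of that order is unavoidable. We show that for probabilistic ones it is not: $O(n3^{n})$ states suffice. We also prove that $\Omega(n2^{n})$ states are necessary, so the state complexity of complementation is $2^{\Theta(n)}$. The construction extends in two directions. For \emph{Streett} automata with $k$ pairs it takes $O(n(k+2)^{n})$ states. For \emph{Rabin} and \emph{parity} automata it takes $O(n^{3}k^{2}3^{n})$ states, so that the exponent does not depend on $k$. All three constructions rest on a representation of the automaton by \emph{coalescing} random runs, for which acceptance obeys a zero--one law.
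\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Probabilistic B\"uchi automata} (PBAs)---finite automata on infinite words that resolve their choices at random, and accept a word if the B\"uchi condition holds with positive probability---were introduced by Baier and Gr\"o{\ss}er~\cite{BG05}. They recognize all $\omega$-regular languages and some nonregular ones, and they can be exponentially more succinct than nondeterministic automata. Their expressiveness and decision problems have been studied in~\cite{BBG08,BGB12,CSV11,LP20}; see~\cite{BBG09} for a survey.

A basic result of this theory, due to Baier, Bertrand and Gr\"o{\ss}er~\cite{BBG08,BGB12}, is that PBAs are closed under \emph{complement}. Negating the acceptance condition does not prove this, since the negation of ``with positive probability'' is ``with probability zero.'' Their proof instead goes through an analogue of Safra's determinization~\cite{Saf88}. An $n$-state PBA is turned into a probabilistic Rabin automaton that accepts every word with probability $0$ or $1$. That automaton is dualized and then translated back to a PBA. The Rabin automaton maintains an \emph{ordered list} of up to $n$ sample runs, and the resulting bound is $2^{O(n\log n)}$. To our knowledge it has not been improved since.

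It is natural to expect this bound to be optimal, because it is so for \emph{nondeterministic} B\"uchi automata. There the $2^{\Omega(n\log n)}$ lower bound of Michel~\cite{Mic88} has been refined to matching bounds of roughly $(0.76n)^{n}$ by Yan~\cite{Yan08} and Schewe~\cite{Sch09}. For nondeterministic Rabin automata the exponent also grows with the number of acceptance pairs~\cite{CZL09}. We show that neither phenomenon occurs for probabilistic automata.

\subsection{Contributions}
Below, $n$ is the number of states of the input automaton and $k$ is its number of acceptance pairs. The output is always a PBA.
\begin{enumerate}
\item We complement \emph{B\"uchi} automata with $O(n3^{n})$ states (Theorem~\ref{thm:buchi}), and we prove a lower bound of $n2^{n-2}$ states (Theorem~\ref{thm:lower}). Hence the state complexity of PBA complementation is $2^{\Theta(n)}$. This remains true over a two-letter alphabet. For automata all of whose states are accepting, our upper and lower bounds differ by a factor $2+o(1)$.
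\item We complement \emph{Streett} automata with $O(n(k+2)^{n})$ states (Theorem~\ref{thm:streett}), and \emph{Rabin} automata with $O(n^{3}k^{2}3^{n})$ states (Theorem~\ref{thm:rabin}). The latter result covers parity automata. It also lets us pass between the positive and the almost-sure semantics of parity automata with $2^{O(n)}$ states (Corollary~\ref{cor:semantics}).
\end{enumerate}
For comparison with~(2), translating first to a PBA as in~\cite{BG05} and then applying~\cite{BBG08} gives $2^{O(nk^{2}\log(nk))}$ states for Streett automata and $2^{O(nk\log(nk))}$ states for Rabin automata. We do not determine the exact base of the exponential in~(1). Our bounds place it between $2$ and $3$.

\subsection{Theoretical Backgrounds}
Our constructions combine three ideas from earlier work.

The first is to represent a probabilistic automaton by several sample runs that merge when they meet. This idea is from~\cite{BBG08}. We formulate it with independent random maps, as is common in the coupling of Markov chains (see e.g.~\cite{PW96}). Once the maps are fixed, the runs form a deterministic structure with at most $n$ infinite lineages.

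The second is to guess the \emph{set} of infinite lineages once, and to verify that every other run dies or joins them. Such a guess is used for semi-deterministic automata by Blahoudek, Heizmann, Schewe, Strej\v{c}ek and Tsai~\cite{BHS16}. It is available here because a single finite guess is correct with positive probability. This is what removes the ordered list.

The third is to verify a conjunction of liveness requirements by sampling them at random, as in the polynomial translation from probabilistic Streett automata to PBAs~\cite{BG05}. We sample \emph{runs} as well as acceptance pairs. This replaces a breakpoint set~\cite{MH84} by a single pointer, and in the Rabin case it keeps $k$ out of the exponent.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes our notation. Sections~\ref{sec:buchi}--\ref{sec:pairs} present the constructions and state the results. The proofs follow. Section~\ref{sec:threads} develops coalescing runs, Section~\ref{sec:correct} uses them to prove the constructions correct, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} lists the questions that remain.

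\section{Preliminaries: Probabilistic $\omega$-Automata}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For a set $Q$ we let $Q_{\bot}=Q\cup\{\bot\}$, where $\bot$ is a fresh symbol.

\begin{defi}[probabilistic automaton]\label{def:automaton}
A \emph{probabilistic automaton} is a tuple $\A=(Q,\Sigma,\delta,\iota,\Acc)$. Here $Q$ is a finite set of states, $\Sigma$ is a finite alphabet, $\iota$ is a probability distribution on $Q$, and $\Acc$ is a family of subsets of $Q$. The function $\delta\colon Q\times\Sigma\times Q\to[0,1]$ satisfies $\sum_{q'\in Q}\delta(q,a,q')\le1$ for all $q$ and $a$. We extend it to $Q_{\bot}$ by
\[
\delta(q,a,\bot)=1-\sum_{q'\in Q}\delta(q,a,q'),\qquad \delta(\bot,a,\bot)=1 .
\]
The \emph{run} of $\A$ on $w=a_{0}a_{1}\dots\in\Sigma^{\omega}$ is the Markov sequence $\rho_{0}\rho_{1}\dots$ over $Q_{\bot}$ in which $\rho_{0}$ has distribution $\iota$ and $\rho_{t+1}$ is drawn from $\delta(\rho_{t},a_{t},\cdot)$. It \emph{halts} if it reaches $\bot$.
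\end{defi}

\begin{defi}[accepted language]
An infinite sequence over $Q_{\bot}$ is \emph{accepting} if it avoids $\bot$ and the set $\Inf$ of the states that occur in it infinitely often belongs to $\Acc$. We write $\Pr_{\A}(w)$ for the probability that the run on $w$ is accepting, and we let
\[
L(\A)=\{w\mid \Pr\nolimits_{\A}(w)>0\},\qquad L^{=1}(\A)=\{w\mid \Pr\nolimits_{\A}(w)=1\}.
\]
\end{defi}

We use the following ways of specifying $\Acc$.
\begin{itemize}
\item A \emph{B\"uchi} condition $F\subseteq Q$ requires $\Inf\cap F\ne\emptyset$. A \emph{co-B\"uchi} condition $F$ requires $\Inf\cap F=\emptyset$.
\item A \emph{Streett} condition $(H_{i},K_{i})_{i\in[k]}$ requires, for every $i$, that $\Inf\cap K_{i}\neq\emptyset$ implies $\Inf\cap H_{i}\neq\emptyset$.
\item A \emph{Rabin} condition $(H_{i},K_{i})_{i\in[k]}$ requires, for some $i$, that $\Inf\cap K_{i}\neq\emptyset$ and $\Inf\cap H_{i}=\emptyset$.
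\item A \emph{parity} condition assigns a natural number, called a priority, to each state, and requires the largest priority in $\Inf$ to be even.
\end{itemize}
A B\"uchi condition $F$ is the Streett condition with the single pair $(F,Q)$. A parity condition with $k$ priorities is a Rabin condition with at most $k$ pairs. We assume $k\ge1$ throughout. A \emph{PBA} is a probabilistic automaton with a B\"uchi condition.

\begin{rem}
In~\cite{BG05,BBG08} each sum $\sum_{q'\in Q}\delta(q,a,q')$ must be $0$ or $1$. Our automata take that form after adding one state without outgoing transitions. The automata that witness our lower bounds have that form already.
\end{rem}

For $R\subseteq Q$ and $a\in\Sigma$ we let
\[
\Post(R,a)=\{q'\in Q\mid\delta(q,a,q')>0\text{ for some }q\in R\}.
\]
Given $w=a_{0}a_{1}\dots$, we let $R_{0}$ be the support of $\iota$ and $R_{t+1}=\Post(R_{t},a_{t})$. Thus $R_{t}$ is the set of states that the run occupies at time $t$ with positive probability.

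\begin{defi}[random map]\label{def:randomMap}
A \emph{random map} for $a\in\Sigma$ is a random function $f\colon Q\to Q_{\bot}$ whose values are independent, with $f(q)$ distributed according to $\delta(q,a,\cdot)$. We always put $f(\bot)=\bot$.
\end{defi}

\section{Complementation of Probabilistic B\"uchi Automata}\label{sec:buchi}

We describe the transitions of the complement automaton as random experiments. The probability of a transition is the probability of the corresponding outcome.

\begin{defi}[complement of a PBA]\label{def:buchi}
Let $\A$ be a PBA with B\"uchi condition $F$. The PBA $\A^{\mathrm{B}}$ has two kinds of states:
\begin{itemize}
\item \emph{waiting} states $R\subseteq Q$; and
\item \emph{checking} states $(R,S,p)$, where $R\subseteq Q$, $S\subseteq R\setminus F$ and $p\in(R\setminus S)\cup\{\bot\}$. We call $p$ the \emph{pointer}.
\end{itemize}
The initial state is the waiting state $R_{0}$. The accepting states are the checking states with $p=\bot$.

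Let $a\in\Sigma$ and $R'=\Post(R,a)$. From a waiting state $R$, the successor on $a$ is chosen uniformly among $R'$ and the states $(R',S,\bot)$ with $S\subseteq R'\setminus F$. From a checking state $(R,S,p)$ the automaton proceeds as follows.
\begin{enumerate}
\item If $p=\bot$, it redraws $p$ uniformly from $R\cup\{\bot\}$.
\item It draws a random map $f$ for $a$. It halts unless $f$ is injective on $S$ and $f(S)\subseteq Q\setminus F$.
\item It moves to $(R',f(S),p')$, where $p'=\bot$ if $f(p)\in f(S)$, and $p'=f(p)$ otherwise.
\end{enumerate}
\end{defi}

The set $S$ is a guess for the sample runs that live forever, and Step~(2) checks that they avoid $F$. The pointer follows a randomly chosen run until that run dies or joins $S$. Note that $\A^{\mathrm{B}}$ does not record which element of $S$ continues which run.

\begin{thm}[B\"uchi complementation]\label{thm:buchi}
For every PBA $\A$ with $n$ states we have $L(\A^{\mathrm{B}})=\Sigma^{\omega}\setminus L(\A)$. The automaton $\A^{\mathrm{B}}$ has at most $2^{n}+(n+3)3^{n-1}$ states. If $F=Q$, it has $(n+4)2^{n-1}$ states.
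\end{thm}

We prove this in Section~\ref{subsec:streettProof}, as a special case of the result for Streett automata.

\begin{exa}
Let $Q=\{q_{0},q_{1}\}$ and $F=\{q_{1}\}$, with initial state $q_{0}$. On the letter $a$, the state $q_{0}$ moves to each of $q_{0}$ and $q_{1}$ with probability $1/2$, and $q_{1}$ stays. On the letter $b$, the state $q_{0}$ stays and $q_{1}$ halts. Then $L(\A)$ consists of the words with finitely many $b$'s.
\begin{itemize}
\item On $(ab)^{\omega}$ every run halts almost surely. The guess $S=\emptyset$ leads to acceptance.
\item On $b^{\omega}$ the run at $q_{0}$ lives forever. The guess $S=\emptyset$ fails, because the pointer gets stuck at $q_{0}$. The guess $S=\{q_{0}\}$ leads to acceptance.
\item On $a^{\omega}$ both guesses fail almost surely. With $S=\{q_{0}\}$ the automaton halts in Step~(2), and with $S=\emptyset$ the pointer gets stuck at $q_{1}$.
\end{itemize}
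\end{exa}

\begin{rem}
The transition probabilities of $\A^{\mathrm{B}}$ are rational if those of $\A$ are. The probability that $f$ maps $S$ bijectively onto $S'$ is the permanent of the matrix $(\delta(q,a,q'))_{q\in S,\,q'\in S'}$. Using Ryser's formula~\cite{Rys63}, we can therefore compute $\A^{\mathrm{B}}$ with $2^{O(n)}$ arithmetic operations per letter.
\end{rem}

The blow-up is necessarily exponential, and it even exceeds that of the subset construction.

\begin{thm}[lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item For each $n\ge2$ there is a PBA with $n$ states, all accepting, such that every PBA for the complement of its language has at least $(n+1)2^{n-2}-1\ge n2^{n-2}$ states.
\item For each $m\ge1$ there is a PBA over a two-letter alphabet with $2m+2$ states, such that every PBA for the complement of its language has at least $2^{m}$ states.
\end{enumerate}
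\end{thm}

The proof is in Section~\ref{sec:lower}.

\section{Complementation of Probabilistic Streett and Rabin Automata}\label{sec:pairs}

\subsection{Streett Automata}
An infinite run violates a Streett condition if, for some $i$, it visits $K_{i}$ infinitely often and $H_{i}$ finitely often. We guess such an index for each run in $S$.

\begin{defi}[labeling]
Fix a Streett condition $(H_{i},K_{i})_{i\in[k]}$. A \emph{labeling} of $R\subseteq Q$ is a partial function $g$ from $R$ to $[k]$ such that $q\notin H_{g(q)}$ for all $q\in\dom(g)$. It \emph{releases} a state $q$ if $q\in\dom(g)$ and $q\in K_{g(q)}$.

If $f\colon Q\to Q_{\bot}$ is injective on $\dom(g)$ and does not take the value $\bot$ there, then $f_{*}g$ denotes the function on $f(\dom(g))$ with $(f_{*}g)(f(q))=g(q)$. Otherwise $f_{*}g$ is undefined.
\end{defi}

\begin{defi}[complement of a Streett automaton]\label{def:streett}
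For a probabilistic Streett automaton $\A$, the PBA $\A^{\mathrm{S}}$ has waiting states $R\subseteq Q$ and checking states $(R,g,p)$. Here $g$ is a labeling of $R$, and $p$ is either $\bot$ or a state in $R$ that $g$ does not release. The initial state is $R_{0}$, and the accepting states are the checking states with $p=\bot$.

Let $a\in\Sigma$ and $R'=\Post(R,a)$. From $R$, the successor on $a$ is chosen uniformly among $R'$ and the states $(R',g,\bot)$ with $g$ a labeling of $R'$. From $(R,g,p)$ the automaton proceeds as follows.
\begin{enumerate}
\item If $p=\bot$, it redraws $p$ uniformly from $R\cup\{\bot\}$.
\item It draws a random map $f$ for $a$. It halts unless $g'=f_{*}g$ is defined and is a labeling of $R'$.
\item It moves to $(R',g',p')$, where $p'=\bot$ if $g'$ releases $f(p)$, and $p'=f(p)$ otherwise.
\end{enumerate}
\end{defi}

For the single pair $(F,Q)$, a labeling of $R$ is just a set $S\subseteq R\setminus F$, and it releases exactly the elements of $S$. In that case $\A^{\mathrm{S}}$ is the automaton $\A^{\mathrm{B}}$.

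\begin{thm}[Streett complementation]\label{thm:streett}
For every probabilistic Streett automaton $\A$ with $n$ states and $k$ pairs we have $L(\A^{\mathrm{S}})=\Sigma^{\omega}\setminus L(\A)$. The PBA $\A^{\mathrm{S}}$ has at most $2^{n}+(n+1)(k+2)^{n}$ states.
\end{thm}

\subsection{Rabin Automata}
An infinite run violates a Rabin condition if, for \emph{every} $i$, infinitely many visits to $K_{i}$ are accompanied by infinitely many visits to $H_{i}$. No index has to be guessed now, but all indices must be checked on all runs in $S$.

We check them by sampling, in rounds. In each round a \emph{probe} watches one run and one index $i$, and records whether $K_{i}$ is visited. If it is, the next round has the \emph{obligation} to wait for a visit of that run to $H_{i}$. As in~\cite{BG05}, watching and waiting are kept separate. A probe never affects the length of its own round, and this is why rare visits to $K_{i}$ cannot escape it.

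\begin{defi}[complement of a Rabin automaton]\label{def:rabin}
Let $\A$ have the Rabin condition $(H_{i},K_{i})_{i\in[k]}$. The PBA $\A^{\mathrm{R}}$ has waiting states $R\subseteq Q$ and checking states $(R,S,p,o,x)$, where $S\subseteq R\subseteq Q$ and
\[
p\in R\cup\{\bot\},\qquad o\in(S\times[k])\cup\{\bot\},\qquad x\in(S\times[k]\times\{0,1\})\cup\{\bot\}.
\]
We call $p$ the \emph{pointer}, $o$ the \emph{obligation} and $x$ the \emph{probe}. The initial state is $R_{0}$. The accepting states are the checking states with $p=o=\bot$.

Let $a\in\Sigma$ and $R'=\Post(R,a)$. From $R$, the successor on $a$ is chosen uniformly among $R'$ and the states $(R',S,\bot,\bot,\bot)$ with $S\subseteq R'$. From a checking state the automaton proceeds as follows.
\begin{enumerate}
\item If $p=o=\bot$, it starts a new \emph{round}. First, if $x=(s,j,1)$ for some $s$ and $j$, it sets $o$ to $(s,j)$. Then it redraws $p$ uniformly from $R\cup\{\bot\}$. Independently, it redraws $x$ uniformly from $(S\times[k]\times\{0\})\cup\{\bot\}$.
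\item It draws a random map $f$ for $a$, and halts if $\bot\in f(S)$. Otherwise it replaces $R$ by $R'$, $S$ by $f(S)$ and $p$ by $f(p)$. It also applies $f$ to the first components of $o$ and $x$, where these are not $\bot$.
\item With the new values, it sets $p$ to $\bot$ if $p\in S$. It sets $o$ to $\bot$ if $o=(q,i)$ with $q\in H_{i}$. It sets $x$ to $(s,j,1)$ if $x=(s,j,0)$ with $s\in K_{j}$.
\end{enumerate}
\end{defi}

\begin{thm}[Rabin complementation]\label{thm:rabin}
For every probabilistic Rabin automaton $\A$ with $n$ states and $k$ pairs we have $L(\A^{\mathrm{R}})=\Sigma^{\omega}\setminus L(\A)$. The PBA $\A^{\mathrm{R}}$ has at most $2^{n}+(n+1)(nk+1)(2nk+1)3^{n}$ states.
\end{thm}

The proof is in Section~\ref{subsec:rabinProof}. We record a consequence for the almost-sure semantics.

\begin{cor}[change of semantics]\label{cor:semantics}
Let $\A$ be a probabilistic parity automaton with $n$ states and $k$ priorities. There are a PBA $\B$ and a probabilistic co-B\"uchi automaton $\mathcal{C}$, each with $O(n^{3}k^{2}3^{n})$ states, such that $L(\B)=L^{=1}(\A)$ and $L^{=1}(\mathcal{C})=L(\A)$.
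\end{cor}

\begin{proof}
For $\B$, turn $\bot$ into an ordinary absorbing state of odd priority, and then increase all priorities by one. The resulting automaton $\A'$ satisfies $\Pr_{\A'}(w)=1-\Pr_{\A}(w)$. Hence $L^{=1}(\A)=\Sigma^{\omega}\setminus L(\A')$, and Theorem~\ref{thm:rabin} applies to $\A'$.

For $\mathcal{C}$, take $\A^{\mathrm{R}}$, turn its halting state into an ordinary absorbing state outside the B\"uchi set, and read that set as a co-B\"uchi condition. Then $\Pr_{\mathcal{C}}(w)=1-\Pr_{\A^{\mathrm{R}}}(w)$, which equals $1$ exactly when $w\in L(\A)$.
\end{proof}

\section{Probabilistic Background: Coalescing Runs}\label{sec:threads}

In this section we fix a probabilistic automaton $\A$ with $n$ states and an arbitrary acceptance condition. We also fix a word $w=a_{0}a_{1}\dots$, with the sets $R_{t}$ from Section~\ref{sec:prelim}.

Let $\Omega_{t}$ be the finite set of functions that a random map for $a_{t}$ takes with positive probability. Let $\Omega=\prod_{t\ge0}\Omega_{t}$, equipped with the product measure $\PP$. Every $\ff=(f_{t})_{t\ge0}\in\Omega$ satisfies $f_{t}(R_{t})\subseteq R_{t+1}\cup\{\bot\}$ for all $t$.

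\begin{defi}[thread]
Let $\ff\in\Omega$, $t\ge0$ and $q\in R_{t}$. The \emph{thread} of $\ff$ from $(q,t)$ is the sequence $\theta=(\theta_{s})_{s\ge t}$ with $\theta_{t}=q$ and $\theta_{s+1}=f_{s}(\theta_{s})$. It \emph{survives} if it avoids $\bot$. Two surviving threads $\theta,\theta'$ \emph{meet} if $\theta_{s}=\theta'_{s}$ for some time $s$ at which both are defined.
\end{defi}

Threads start at \emph{every} time, from every state that is reachable at that time. Threads that meet agree from then on. Moreover $\theta_{s}\in R_{s}\cup\{\bot\}$ for all $s\ge t$, so every suffix of a surviving thread is again a thread. Under $\PP$, the thread from $(q,t)$ is distributed as the run of $\A$ from $q$ on $a_{t}a_{t+1}\dots$.

The next lemma plays the role that the zero--one Rabin automaton plays in~\cite{BBG08}. Its proof uses Kolmogorov's zero--one law (see e.g.~\cite{Bil95}): if $f_{0},f_{1},\dots$ are independent and an event lies in $\sigma(f_{T},f_{T+1},\dots)$ for every $T$, then its probability is $0$ or $1$.

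\begin{lem}[zero--one law for threads]\label{lem:zeroOne}
Let $E\subseteq\Omega$ be the event that some thread is accepting. Then $\PP(E)=1$ if $w\in L(\A)$, and $\PP(E)=0$ otherwise.
\end{lem}

\begin{proof}
For $q\in R_{t}$, let $E_{q,t}$ be the event that the thread from $(q,t)$ is accepting. It lies in $\sigma(f_{t},f_{t+1},\dots)$. A suffix of an accepting thread is an accepting thread, so for every $T$ we have
\[
E=\bigcup_{t\ge T}\ \bigcup_{q\in R_{t}}E_{q,t}.
\]
Hence $\PP(E)\in\{0,1\}$. Let $\rho$ be the run of $\A$ on $w$. By the Markov property, for every $t$,
\begin{equation}\label{eq:markov}
\Pr\nolimits_{\A}(w)=\sum_{q\in R_{t}}\Pr[\rho_{t}=q]\cdot\PP(E_{q,t}),
\end{equation}
and each factor $\Pr[\rho_{t}=q]$ is positive.

If $w\in L(\A)$, then some $\PP(E_{q,0})$ is positive by~(\ref{eq:markov}), and so $\PP(E)=1$. If $w\notin L(\A)$, then~(\ref{eq:markov}) gives $\PP(E_{q,t})=0$ for all $t$ and all $q\in R_{t}$. Thus $E$ is a countable union of null sets.
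\end{proof}

\begin{lem}[backbone]\label{lem:backbone}
For every $\ff\in\Omega$ there are surviving threads $\theta^{1},\dots,\theta^{\ell}$, with $0\le\ell\le n$, such that no two of them meet and every surviving thread meets one of them.
\end{lem}

\begin{proof}
Take finitely many surviving threads, no two of which meet. At any time at which they are all defined they occupy distinct states, so there are at most $n$ of them. A family of the largest possible size has the required property.
\end{proof}

We call such a family a \emph{backbone} of $\ff$.

\section{Coalescence Account of Complementation and Correctness Proofs}\label{sec:correct}

\subsection{Conditioning on the Random Maps}\label{subsec:conditioning}
Let $\B$ be $\A^{\mathrm{S}}$ or $\A^{\mathrm{R}}$, according to the acceptance condition of $\A$, and fix $w$. We realize the run of $\B$ on $w$ from two independent sources of randomness. The first is a sample $\ff\in\Omega$. When $\B$ needs a random map at time $t$, it uses $f_{t}$. The second supplies all the uniform choices, independently of each other. Since $f_{t}$ is independent of everything used before time $t$, this gives the run of $\B$ its correct distribution.

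Let $\alpha(\ff)$ be the probability, over the uniform choices only, that the run of $\B$ is accepting when the maps are $\ff$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\Pr\nolimits_{\B}(w)=\int_{\Omega}\alpha(\ff)\,d\PP(\ff).
\end{equation}
Correctness thus reduces to a statement about individual sequences of maps.

\begin{prop}\label{prop:key}
Let $\B$ be $\A^{\mathrm{S}}$ or $\A^{\mathrm{R}}$, and let $\ff\in\Omega$.
\begin{enumerate}
\item \textbf{(Soundness)} If $\ff$ has an accepting thread, then $\alpha(\ff)=0$.
\item \textbf{(Completeness)} If $\ff$ has no accepting thread, then $\alpha(\ff)>0$.
\end{enumerate}
\end{prop}

This proposition implies $L(\B)=\Sigma^{\omega}\setminus L(\A)$. Indeed, if $w\in L(\A)$, then $\alpha=0$ almost surely by Lemma~\ref{lem:zeroOne}. If $w\notin L(\A)$, then $\alpha>0$ almost surely by the same lemma. In both cases we conclude by~(\ref{eq:fubini}).

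The following observations apply to both automata. Until $\B$ halts, its first component at time $t$ is $R_{t}$. An accepting run leaves the waiting states at some point. Its \emph{entry} is the time $T\ge1$ of its first checking state, together with the labeling $g$ or the set $S$ in that state. There are countably many possible entries, and each has positive probability, independently of $\ff$. Once $\ff$ and the entry are fixed, so are the later labelings $g_{t}$ or sets $S_{t}$, and so is whether $\B$ halts.

For soundness it is therefore enough to fix an entry after which $\B$ does not halt, and to show that the conditional probability of acceptance is $0$. For completeness it is enough to find one entry after which $\B$ surely accepts.

\subsection{The Streett and B\"uchi Cases}\label{subsec:streettProof}

\begin{proof}[Proof (Proposition~\ref{prop:key} for $\A^{\mathrm{S}}$)]\leavevmode

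\myparagraph{(Soundness)}
Let $\theta$ be an accepting thread, and fix an entry after which $\A^{\mathrm{S}}$ does not halt. We claim that $g_{t}$ releases $\theta_{t}$ for only finitely many $t$. This is clear if $\theta_{t}$ never belongs to $\dom(g_{t})$. Otherwise $g_{t}(\theta_{t})=i$ for some $t$ and $i$, and then $g_{s}(\theta_{s})=i$ for all $s\ge t$. Each $g_{s}$ is a labeling, so $\theta$ avoids $H_{i}$ from time $t$ on. Since $\theta$ satisfies the Streett condition, it visits $K_{i}$ only finitely often. This proves the claim.

Choose $t_{0}$ after the entry such that, for all $t\ge t_{0}$, the state $\theta_{t}$ is defined and is not released by $g_{t}$. Suppose that $\A^{\mathrm{S}}$ is in an accepting state at a time $t\ge t_{0}$. It then redraws the pointer, and it obtains $\theta_{t}\in R_{t}$ with probability at least $1/(n+1)$, whatever the earlier choices were. In that event the pointer follows $\theta$ forever, and no accepting state is visited again.

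Hence the probability of visiting more than $N$ accepting states from time $t_{0}$ on is at most $(1-1/(n+1))^{N}$. This tends to $0$ as $N\to\infty$.

\myparagraph{(Completeness)}
Let $\theta^{1},\dots,\theta^{\ell}$ be a backbone of $\ff$. Each $\theta^{r}$ survives and is not accepting. So there is an index $i_{r}$ such that $\theta^{r}$ visits $K_{i_{r}}$ infinitely often and $H_{i_{r}}$ finitely often. Choose $T\ge1$ such that, from time $T$ on, each $\theta^{r}$ is defined and avoids $H_{i_{r}}$.

For $t\ge T$, let $g_{t}$ have domain $\{\theta^{1}_{t},\dots,\theta^{\ell}_{t}\}$, with $g_{t}(\theta^{r}_{t})=i_{r}$. The states $\theta^{r}_{t}$ are distinct, so $g_{t}$ is a labeling of $R_{t}$ and $(f_{t})_{*}g_{t}=g_{t+1}$. Thus $\A^{\mathrm{S}}$ does not halt after the entry $(T,g_{T})$.

Whenever the pointer is redrawn, it is either $\bot$ or it starts to follow a thread. That thread reaches $\bot$ or meets some $\theta^{r}$. In the latter case it is released at a later visit of $\theta^{r}$ to $K_{i_{r}}$. So the pointer always returns to $\bot$, and the run is accepting.
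\end{proof}

\begin{proof}[Proof (Theorems~\ref{thm:streett} and~\ref{thm:buchi})]
The statements about languages follow from Section~\ref{subsec:conditioning}, since $\A^{\mathrm{B}}$ is a special case of $\A^{\mathrm{S}}$. It remains to count the states.

There are $2^{n}$ waiting states. In a pair $(R,g)$, each state is outside $R$, or in $R$ without a label, or carries one of $k$ labels. So there are at most $(k+2)^{n}$ pairs, each with at most $n+1$ pointers.

In $\A^{\mathrm{B}}$ there are at most $3^{n}$ checking states with $p=\bot$. For each $q\in Q$ there are at most $3^{n-1}$ with $p=q$, because $q\in R\setminus S$. If $F=Q$, then $S=\emptyset$, and these numbers are exactly $2^{n}$ and $2^{n-1}$.
\end{proof}

\subsection{The Rabin Case}\label{subsec:rabinProof}

\begin{proof}[Proof (Proposition~\ref{prop:key} for $\A^{\mathrm{R}}$)]
After the entry, let $t_{1}<t_{2}<\cdots$ be the times at which $\A^{\mathrm{R}}$ is in an accepting state. We put $t_{r+1}=\infty$ if $t_{r}$ is the last of them. Round $r$ starts at time $t_{r}$, and its probe inspects the states at the times in the interval $(t_{r},t_{r+1}]$.

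\myparagraph{(Soundness)}
Let $\theta$ be an accepting thread, and fix an entry after which $\A^{\mathrm{R}}$ does not halt.

Suppose first that $\theta_{t}$ never belongs to $S_{t}$. In every round that starts when $\theta$ is defined, the pointer is placed on $\theta$ with conditional probability at least $1/(n+1)$. Such a round never ends. As in the Streett case, there are almost surely only finitely many rounds.

Suppose next that $\theta_{t}\in S_{t}$ for some $t$, and hence for all later $t$. Since $\theta$ is accepting, there are an index $j$ and a time $u$ with the following properties: $\theta$ visits $K_{j}$ infinitely often, and $\theta_{t}\in S_{t}\setminus H_{j}$ for all $t\ge u$. Call round $r$ \emph{critical} if
\[
u\le t_{r},\qquad t_{r+1}<\infty,\qquad\text{and}\qquad \theta_{t}\in K_{j}\ \text{for some }t\in(t_{r},t_{r+1}].
\]
Call a critical round $r$ a \emph{hit} if its probe is drawn as $(\theta_{t_{r}},j,0)$.

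If round $r$ is a hit, then the probe equals $(\theta_{t_{r+1}},j,1)$ at time $t_{r+1}$. The obligation of the next round then follows $\theta$ with the index $j$. It is never reset to $\bot$, because $\theta$ avoids $H_{j}$. So an accepting run has no hit. On the other hand, an accepting run has infinitely many critical rounds, because the intervals $(t_{r},t_{r+1}]$ are finite and cover all sufficiently late times.

Now reveal the uniform choices round by round, and within each round reveal the pointer before the probe. The obligation of round $r$ is determined by the earlier rounds. The end time $t_{r+1}$ depends only on $\ff$, the entry, $t_{r}$, and the obligation and pointer of round $r$. Hence we know whether round $r$ is critical \emph{before} its probe is revealed. The probe is uniform on a set of at most $nk+1$ elements, and for a critical round this set contains $(\theta_{t_{r}},j,0)$.

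Consequently, the probability that there are at least $N$ critical rounds and that none of the first $N$ is a hit is at most $(1-1/(nk+1))^{N}$. Letting $N\to\infty$ shows that the probability of acceptance is $0$.

\myparagraph{(Completeness)}
Let $\theta^{1},\dots,\theta^{\ell}$ be a backbone of $\ff$. Choose $T\ge1$ such that all these threads are defined at time $T$, and such that every set $K_{i}$ that one of them visits at a time $\ge T$ is visited by that thread infinitely often. This is possible since there are finitely many threads and indices.

Consider the entry at time $T$ with $S=\{\theta^{1}_{T},\dots,\theta^{\ell}_{T}\}$. Then $S_{t}=\{\theta^{1}_{t},\dots,\theta^{\ell}_{t}\}$ for all $t\ge T$, and $\A^{\mathrm{R}}$ does not halt. We show that every round ends.

The pointer becomes $\bot$, because every thread reaches $\bot$ or meets the backbone. An obligation different from $\bot$ follows some backbone thread $\theta$, with an index $j$ such that $\theta$ has visited $K_{j}$ after time $T$. By the choice of $T$, the thread $\theta$ visits $K_{j}$ infinitely often. Since $\theta$ does not satisfy the Rabin condition, it also visits $H_{j}$ infinitely often. So the obligation becomes $\bot$ as well. Each of the two stays $\bot$ until the next round starts. Hence the round ends, and the run is accepting.
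\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:rabin})]
The statement about the language follows from Section~\ref{subsec:conditioning}. There are $2^{n}$ waiting states and $3^{n}$ pairs $S\subseteq R$. Each pair has at most $n+1$ pointers, $nk+1$ obligations and $2nk+1$ probes.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

A probabilistic automaton can spread its memory over the support of a distribution. So the usual argument of cutting and pasting accepting cycles does not apply directly. We work instead with sets of states that are closed under transitions.

We say that a finite word \emph{leads} from a state $z$ to a set $U$ if, starting from $z$, the automaton is in $U$ after that word with positive probability. The empty word is allowed. A set $Y$ of states is \emph{$\Gamma$-closed}, for $\Gamma\subseteq\Sigma$, if no letter in $\Gamma$ leads from a state in $Y$ to the outside of $Y$. Here $\bot$ counts as a state.

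\begin{lem}[one word for all states]\label{lem:oneWord}
Let $Y$ be $\Gamma$-closed and $U\subseteq Y$. Assume that from every state in $Y$ some word in $\Gamma^{*}$ leads to $U$. Then there is $x\in\Gamma^{*}$ with the following property. For every nonempty $x'\in\Gamma^{*}$, the run on $(xx')^{\omega}$ from any state in $Y$ almost surely visits $U$ infinitely often.
\end{lem}

\begin{proof}
Let $Y=\{y_{1},\dots,y_{N}\}$, and let $x_{0}$ be the empty word. Given $x_{i-1}$, pick a state $y$ to which $x_{i-1}$ leads from $y_{i}$. Then $y\in Y$. Obtain $x_{i}$ by appending to $x_{i-1}$ a word that leads from $y$ to $U$. Put $x=x_{N}$.

From every state in $Y$, some prefix of $x$ leads to $U$. So there is $c>0$ such that during each block $xx'$ the run visits $U$ with conditional probability at least $c$. Almost surely this happens in infinitely many blocks.
\end{proof}

\begin{defi}[the automaton $\A_{n}$]
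Let $m=n-1\ge1$. The PBA $\A_{n}$ has the states $0,1,\dots,m$, all accepting, and the initial state $0$. It has the following letters.
\begin{itemize}
\item For $X\subseteq[m]$, the letter $e_{X}$ moves $0$ to a uniformly chosen state in $X\cup\{0\}$. All other states halt.
\item For $j\in[m]$, the letter $c_{j}$ moves $0$ to each of $0$ and $j$ with probability $1/2$. The state $j$ halts, and all other states stay.
\item The letter $d$ keeps every state where it is.
\end{itemize}
We write $\Gamma_{X}=\{d\}\cup\{c_{j}\mid j\in X\}$.
\end{defi}

\begin{lem}\label{lem:witness}
Let $\emptyset\ne X\subseteq[m]$.
\begin{enumerate}
\item If $u\in\Gamma_{X}^{*}$, $j\in X$ and $v\in(\Gamma_{[m]}\setminus\{c_{j}\})^{\omega}$, then $e_{X}uv\in L(\A_{n})$.
\item If $v\in\Gamma_{X}^{\omega}$ contains each $c_{j}$ with $j\in X$ infinitely often, then $e_{X}v\notin L(\A_{n})$.
\end{enumerate}
\end{lem}

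\begin{proof}
After $e_{X}u$ the run is in each state of $X\cup\{0\}$ with positive probability. If it is in $j$ and the letter $c_{j}$ does not occur again, it stays there forever. This gives~(1). In~(2), the run almost surely leaves $0$. It is then in some $j\in X$, and it halts at the next $c_{j}$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:lower}(1))]
Let $\B$ be a PBA with $L(\B)=\Sigma^{\omega}\setminus L(\A_{n})$. For each nonempty $X\subseteq[m]$ we find a set $Z_{X}$ of at least $|X|+1$ states of $\B$, and we show that these sets are pairwise disjoint.

Fix $X$. Let $Y$ consist of $\bot$ and the states that $\B$ reaches with positive probability on some word in $e_{X}\Gamma_{X}^{*}$. Let $D\subseteq Y$ consist of those states from which no word in $\Gamma_{X}^{*}$ leads to an accepting state; in particular $\bot\in D$. Let $Z_{X}\subseteq Y$ consist of those states from which no word in $\Gamma_{X}^{*}$ leads to $D$. The sets $Y$, $D$ and $Z_{X}$ are $\Gamma_{X}$-closed, and $Z_{X}\cap D=\emptyset$. So from each state in $Z_{X}$ some word in $\Gamma_{X}^{*}$ leads to an accepting state in $Z_{X}$.

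\myparagraph{(Step 1: $Z_{X}$ is nonempty)}
Suppose that it is empty. Then Lemma~\ref{lem:oneWord} applies to $Y$, $D$ and $\Gamma_{X}$, and gives a word $x$. Let $x'$ list all the letters of $\Gamma_{X}$. On $e_{X}(xx')^{\omega}$ the run of $\B$ almost surely enters $D$, and after that it visits no accepting state. So $\B$ rejects this word. By Lemma~\ref{lem:witness}(2), $\A_{n}$ rejects it too, which is a contradiction.

\myparagraph{(Step 2: every $j\in X$ is awaited)}
For $z\in Z_{X}$, let $J(z)$ be the set of those $j\in X$ for which no word over $\Gamma_{X}\setminus\{c_{j}\}$ leads from $z$ to an accepting state. We claim that $\bigcup_{z\in Z_{X}}J(z)=X$.

Suppose that $j\in X$ belongs to no $J(z)$. Apply Lemma~\ref{lem:oneWord} to $Z_{X}$, its accepting states, and the letters $\Gamma_{X}\setminus\{c_{j}\}$, with $x'=d$. We obtain an infinite word $v$ over these letters that $\B$ accepts with probability $1$ from every state in $Z_{X}$. By Step~1, $\B$ reaches $Z_{X}$ with positive probability on some word $e_{X}u$ with $u\in\Gamma_{X}^{*}$. Hence $e_{X}uv\in L(\B)$, contrary to Lemma~\ref{lem:witness}(1).

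\myparagraph{(Step 3: $|Z_{X}|\ge|X|+1$)}
Let the \emph{distance} of $z\in Z_{X}$ be the length of a shortest word in $\Gamma_{X}^{*}$ that leads from $z$ to an accepting state. List $Z_{X}$ as $z_{1},\dots,z_{N}$ in order of nondecreasing distance. Then $z_{1}$ is accepting, and $J(z)=\emptyset$ for every accepting $z$.

If $z_{r}$ is not accepting, some letter $\gamma\in\Gamma_{X}$ leads from it to a state $z_{s}$ of smaller distance, so $s<r$. If $c_{j}\ne\gamma$ and $j\notin J(z_{s})$, then $j\notin J(z_{r})$. Hence $J(z_{r})\setminus J(z_{s})$ has at most one element. It follows by induction that $|J(z_{1})\cup\dots\cup J(z_{r})|\le r-1$ for all $r$. Step~2 now gives $|X|\le N-1$.

\myparagraph{(Step 4: the sets are disjoint)}
Suppose that $z\in Z_{X}\cap Z_{X'}$ with $X\neq X'$. By symmetry we may assume that there is $j\in X'\setminus X$. Lemma~\ref{lem:oneWord}, applied to $Z_{X}$, its accepting states and $\Gamma_{X}$, gives a word $v\in\Gamma_{X}^{\omega}$ that $\B$ accepts from $z$ with probability $1$. Since $z\in Z_{X'}$, the automaton $\B$ reaches $z$ with positive probability on some $e_{X'}u$ with $u\in\Gamma_{X'}^{*}$. So $e_{X'}uv\in L(\B)$. But $c_{j}$ does not occur in $v$, and this contradicts Lemma~\ref{lem:witness}(1).

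\smallskip
Altogether the number of states of $\B$ is at least
\[
\sum_{\emptyset\ne X\subseteq[m]}(|X|+1)\;=\;m2^{m-1}+2^{m}-1\;=\;(n+1)2^{n-2}-1 .\qedhere
\]
\end{proof}

The second bound is a standard fooling-set argument.

\begin{proof}[Proof (Theorem~\ref{thm:lower}(2))]
Over $\Sigma=\{a,b\}$, consider the words $a_{0}a_{1}\dots$ with $a_{t}\ne a_{t+m}$ for some $t$. They are recognized by the following PBA. On a letter $\sigma$, the initial state stays or moves to $(\sigma,1)$, each with probability $1/2$. For $i<m$, the state $(\sigma,i)$ moves to $(\sigma,i+1)$ on every letter. The state $(\sigma,m)$ halts on $\sigma$, and on the other letter it moves to an absorbing state, which is the only accepting one. This PBA has $2m+2$ states.

The complement language is $\{u^{\omega}\mid u\in\Sigma^{m}\}$. Let $\B$ be a PBA for it. For each $u\in\Sigma^{m}$ there is a state $z_{u}$ that $\B$ reaches on $u$ with positive probability, and from which it accepts $u^{\omega}$ with positive probability. If $z_{u}=z_{v}$, then $\B$ accepts $uv^{\omega}$, which forces $u=v$. So $\B$ has at least $2^{m}$ states.
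\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that complementing a probabilistic B\"uchi automaton costs $2^{\Theta(n)}$ states. The same holds for parity automata, and for Rabin automata up to a polynomial factor in the number of pairs. For Streett automata we obtained the upper bound $O(n(k+2)^{n})$.

The difference from nondeterministic automata comes from Lemma~\ref{lem:zeroOne}. By that lemma it suffices to inspect one random choice of successor for each state and time. The runs then only coalesce and never branch. An unordered set of lineages, guessed once, is enough to certify that none of them is accepting.

\subsection{Future Work}
The exact base of the exponential for B\"uchi automata remains open. Our bounds are $\Omega(n2^{n})$ and $O(n3^{n})$, and they agree up to a constant factor when all states are accepting. A larger lower bound has to show that tracking the set $S$ has an inherent cost. For Streett automata we do not know whether the base must grow with $k$.

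The intermediate automaton of~\cite{BBG08} accepts every word with probability $0$ or $1$. Our automata do not have this property, since they make one irrevocable guess. It would be interesting to know whether every PBA has an equivalent zero--one Rabin automaton with $2^{O(n)}$ states.

Finally, the lower bounds of~\cite{Mic88,Yan08} concern nondeterministic output. We do not know whether the complement of an $n$-state \emph{nondeterministic} B\"uchi automaton is always recognized by a PBA with $2^{O(n)}$ states.

\end{document}
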